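\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\introhead}[1]{\par\medskip\noindent\textsc{#1.}\ }
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}

\begin{document}

\title[The Aaronson--Ambainis conjecture by counting roots]{A proof of the Aaronson--Ambainis conjecture\\ by counting roots}
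\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Turturean recently proved the conjecture of Aaronson and Ambainis on influential variables of bounded
polynomials. The two shorter proofs that followed give weaker bounds. We give a simpler proof that
loses nothing: if $f\colon\{-1,1\}^n\to[-1,1]$ has degree at most $d\ge1$, then some variable has
influence at least $\Var(f)^{5/2}/(8000\,d^{6})$. The exponents are Turturean's and the constant is
slightly larger. The combinatorial core becomes a count of the roots of a polynomial in one variable,
the determinant of the noise operator restricted to a level set of $f$. The bijection theorem, the
multivariate determinant and the weights on the coordinates are no longer needed.
\end{abstract}

\maketitle

\section*{AI disclosure}

This paper was written by an AI model. Its proofs have not been refereed or checked in a proof
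assistant.

{\small\tableofcontents}

\section{Introduction}\label{sec:intro}

Can a classical algorithm predict, on a typical input and with only polynomially more queries, the
probability that a quantum algorithm accepts? Aaronson and Ambainis \cite{AA14} showed that it can,
provided that a bounded polynomial of low degree always has a variable of large influence. This
hypothesis, the Aaronson--Ambainis conjecture, was proved by Turturean \cite{Tur} in November 2026.
Blanc, Docter, Strassle and Tan \cite{BDST} and Huffstutler, Miloschewsky and Podder \cite{HMP} then
shortened the argument, at the price of larger exponents.

Here we prove Turturean's main theorem at full strength by a simpler argument. We keep his idea of
studying a determinant indexed by a level set, but all we ask of the determinant is how many roots it
has. The whole proof is in Sections~\ref{sec:det}--\ref{sec:avg}. It uses no result of
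\cite{Tur,BDST,HMP}, and it includes the bound on fractional certificates that the two shorter proofs
quote.

\subsection{The conjecture}

Let $p$ be a real polynomial of degree at most $d$ with values in $[0,1]$ on $\{0,1\}^n$. Let $X$ be
uniform on $\{0,1\}^n$, let $X^i$ be $X$ with its $i$th bit flipped, and put
$\Inf_i[p]=\E[(p(X)-p(X^i))^2]$. Conjecture~1.7 of \cite{AA14} asserts that if $p(X)$ has variance at
least $\eps$, then $\Inf_i[p]\ge(\eps/d)^{O(1)}$ for some $i$.

\subsection{Results}

We work on $Q_n=\{-1,1\}^n$ with the uniform measure. The point $x^S$ is $x$ with the coordinates in
$S\subseteq[n]$ negated, $x^j=x^{\{j\}}$, and $\Inf_j(f)=\frac14\,\E_x[(f(x)-f(x^j))^2]$.

\begin{theorem}[Main theorem]\label{thm:main}
If $n,d\ge1$ and $f\colon Q_n\to[-1,1]$ has degree at most $d$, then
\[
   \max_{j\in[n]}\Inf_j(f)\;\ge\;\frac{\Var(f)^{5/2}}{8000\,d^{6}} .
\]
\end{theorem}

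\introhead{Remarks on Theorem~\ref{thm:main}}The constant in \cite[Theorem~1.1]{Tur} is
$\sqrt{15}/(500\pi^4)<1/12000$, so that theorem follows from this one. The larger constant has no
significance: Turturean points out that results from the literature improve his by a factor $8$.

\introhead{The original normalisation}A change of variables gives the conjecture in the form of
\cite[Corollary~1.2]{Tur}.

\begin{corollary}\label{cor:AA}
If a polynomial $p$ of degree at most $d$ maps $\{0,1\}^n$ into $[0,1]$ and has variance at least
$\eps>0$, then $\Inf_i[p]\ge\eps^{5/2}/(250\,d^6)\ge(\eps/d)^7$ for some $i$.
\end{corollary}

\introhead{Rows}The degree enters only through fractional certificates, for which we use the name
given to them in \cite{Tur}. A \emph{row} of $f\colon Q_n\to\R$ at $x$ is a vector
$a\in[0,\infty)^n$ with
\[
   \abs{f(x)-f(x^S)}\;\le\;\sum_{j\in S}a_j\qquad\text{for all }S\subseteq[n],
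\]
and its \emph{cost} is $\sum_ja_j$. The function in Theorem~\ref{thm:main} has rows of cost at most
$5d^2$ (Theorem~\ref{thm:row}), so the main theorem reduces to the following one.

\begin{theorem}[Influences]\label{thm:infl}
Let $n\ge1$ and $K>0$. If $f\colon Q_n\to\R$ has a row of cost at most $K$ at each point, then
$\max_j\Inf_j(f)\ge\Var(f)^{5/2}/(4K)^3$.
\end{theorem}

\subsection{Motivation and consequences}

A quantum algorithm with $T$ queries accepts with a probability that is a bounded polynomial of degree
at most $2T$ in the input \cite{BBCMW}. By \cite[Theorem~3.3]{AA14}, Corollary~\ref{cor:AA} therefore
lets a classical algorithm with $\mathrm{poly}(T,1/\eps,1/\delta)$ queries estimate this probability to
within $\eps$ outside a $\delta$ fraction of the inputs. This consequence, and those collected in
\cite[Section~1.3]{Tur}, now rest on a shorter proof.

\subsection{Earlier work}\label{subsec:earlier}

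We mention the work closest to ours; a fuller history is in \cite[Section~1.4]{Tur}.

\medskip
\emph{Before the proof.} For Boolean functions the conjecture follows from \cite{OSSS} and \cite{NS}.
For general bounded polynomials the bounds, beginning with \cite{DFKO}, were exponentially small in $d$.

\medskip
\emph{Fractional certificates.} These go back to Tal \cite{Tal} and to Gilmer, Saks and Srinivasan
\cite{GSS}. Lovett and Zhang \cite{LZ} proposed to attack the conjecture by applying them to level
sets. Agarwal and Ben-David \cite{ABD}, using a method of Anshu, Ben-David and Kundu \cite{ABK}, showed
that bounded polynomials have rows of cost $O(d^2)$.

\medskip
\emph{Turturean's proof.} It begins with a determinant in $n$ variables. A monomial of lowest degree
in it yields a bijection of a level set, which refines Reimer's Butterfly Lemma \cite{Rei}. The
bijection gives an inequality with a weight on each coordinate. This is summed over subcubes and
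integrated over levels, the weights are optimised, and an averaging argument finishes the proof.

\medskip
\emph{Shorter proofs.} The exposition \cite{BDST} keeps the strengthened Butterfly Lemma and the
weights, and obtains $\Omega(\Var(f)^8/d^{12})$. The proof in \cite{HMP} avoids the bijection but keeps
the $n$ variables, the lowest monomial and the weights. It then builds a decision tree and applies
\cite{OSSS}, obtaining $\Omega(\Var(f)^{12}/d^{12})$.

\medskip
\emph{Concentration.} Bansal, Lovett and Sinha \cite{BLS} take Turturean's bijection theorem as a tool
and prove tail bounds in terms of the mean of the rows. Up to the constant, our
Proposition~\ref{prop:third} also follows from their Theorem~3.1, and their decision trees select
coordinates by this mean, as we do in Section~\ref{sec:avg}.

\medskip
\emph{What is borrowed.} From \cite{Tur} we take the matrix (in a specialised form), the idea of
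cancelling coordinates by row operations, the integration over levels, the third moment, and the device
of averaging out coordinates. The summation over subcubes goes back to \cite{Rei,KSS}. Splitting the
coordinates according to which of two rows is smaller comes from Kulkarni and Tal
\cite[Lemma~6.2]{KT}. Section~\ref{sec:row} contains no new result.

\subsection{Overview of the proof}

There are four links.

\medskip\noindent\emph{Link 1: the determinant inequality \textup{(Section~\ref{sec:det})}.}
Restrict the noise operator $T_\rho$ to a set $U\subseteq Q_n$. Its determinant has at most as many
non-zero roots $\rho$ as there are edges leaving $U$. On the other hand, suppose that the coordinates
can be split into two parts so that a point $x$ lies deep inside $U$ along one part, and $-x$ lies deep
outside $U$ along the other. Then $x$ adds this depth to the multiplicity of the root $\rho=-1$.

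\medskip\noindent\emph{Link 2: the row bound \textup{(Section~\ref{sec:row})}.}
Duality, a Chebyshev polynomial and Bernstein's inequality give rows $a^x$ of cost at most $K=5d^2$.

\medskip\noindent\emph{Link 3: integration over the level \textup{(Section~\ref{sec:level})}.}
For two points $x$ and $y$, give each coordinate to the point whose row is smaller there. The
Cauchy--Schwarz inequality then supplies the depths for Link~1 at all levels at once. The outcome is
$\Var(f)^{3/2}\le6K^2\max_jm_j$, where $m_j=\E_x\,a^x_j$.

\medskip\noindent\emph{Link 4: averaging \textup{(Section~\ref{sec:avg})}.}
Few coordinates have a large $m_j$, since $\sum_jm_j\le K$. By Link~3, averaging over these few destroys
most of the variance, so one of them is influential.

\medskip
Two changes account for the simplification. First, the earlier proofs look directly for a coordinate in
which a level set has a large boundary. They must therefore treat each direction separately, which is
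why they need $n$ variables, lowest monomials and weights. We look for a large $m_j$ instead. For that
the total boundary suffices, and so does one variable. Second, the earlier proofs need a whole subcube
inside the level set. We need only the part of it near $x$, which makes the roles of $x$ and $y$
symmetric and removes the choice of a threshold for the rows.

\section{Notation and definitions}\label{sec:notation}

For $x,y\in Q_n$ let $\bar x=-x$ and $\Delta(x,y)=\{j:x_j\ne y_j\}$. An \emph{edge} in direction $j$ is
a pair $\{x,x^j\}$. For $U\subseteq Q_n$, the number of edges with exactly one end in $U$ is $b(U)$.

Write $f=\sum_S\hat f(S)\chi_S$ with $\chi_S(x)=\prod_{j\in S}x_j$. The \emph{degree} of $f$ is the
largest $\abs S$ with $\hat f(S)\ne0$, and (see \cite{OD})
\begin{equation}\label{eq:fourier}
   \Var(f)=\sum_{S\ne\emptyset}\hat f(S)^2,\qquad \Inf_j(f)=\sum_{S\ni j}\hat f(S)^2 .
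\end{equation}
The expansion extends $f$ to a multilinear polynomial on $\R^n$. On a box, the absolute value of a
multilinear polynomial is largest at a vertex.

For $A\subseteq[n]$ and $\rho\in\R$, the \emph{noise operator} on the coordinates in $A$ is defined by
$T^A_\rho\chi_S=\rho^{\abs{S\cap A}}\chi_S$, and $T_\rho=T_\rho^{[n]}$. It flips each coordinate in $A$
with ``probability'' $(1-\rho)/2$. That is, as a matrix indexed by $Q_n$,
\begin{equation}\label{eq:kernel}
   T^A_\rho[x,x^S]=\Bigl(\frac{1-\rho}2\Bigr)^{\abs S}\Bigl(\frac{1+\rho}2\Bigr)^{\abs A-\abs S}
   \quad\text{for }S\subseteq A,
\end{equation}
and all other entries vanish. In particular $T_1^A$ is the identity, and $T_{-1}$ is the permutation
matrix of $x\mapsto\bar x$.

\begin{definition}[Margins]\label{def:margin}
Let $U\subseteq Q_n$, $x\in U$ and $y\in Q_n$. A real number $r\ge0$ is a \emph{margin} of $(x,y)$ for
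$U$ if there is a partition $\Delta(x,y)=A\sqcup B$ such that, for all sets $S$ with $\abs S<r$,
\[
   x^S\in U\ \text{ if }S\subseteq A,\qquad\qquad y^S\notin U\ \text{ if }S\subseteq B .
\]
\end{definition}

The number $0$ is always a margin.

\section{The determinant inequality and the all-pairs inequality}\label{sec:det}

This section bounds a sum of margins by the boundary, first for antipodal pairs and then for all pairs.

\begin{theorem}[Determinant inequality]\label{thm:det}
Let $U\subseteq Q_n$, and for each $x\in U$ let $r_x$ be a margin of $(x,\bar x)$ for $U$. Then
$\sum_{x\in U}r_x\le b(U)$.
\end{theorem}

\begin{proof}
We may assume that $U\ne\emptyset$. Let $M_\rho$ be the submatrix of $T_\rho$ on $U\times U$, and let
$D(\rho)=\det M_\rho$. This polynomial is not zero, because $D(1)=1$.

\smallskip
\emph{Step 1: $D$ has at most $b(U)$ non-zero roots, counted with multiplicity.} We have
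$M_\rho[x,z]=2^{-n}\sum_S\rho^{\abs S}\chi_S(x)\chi_S(z)$. By the Cauchy--Binet formula,
\[
   D(\rho)=2^{-n\abs U}\sum_{\cF}\Bigl(\det\bigl[\chi_S(x)\bigr]_{x\in U,\,S\in\cF}\Bigr)^2\,
   \rho^{\sum_{S\in\cF}\abs S},
\]
where $\cF$ runs over the families of $\abs U$ subsets of $[n]$. A family contributes only if its
characters $\chi_S$ are linearly independent on $U$. Fix such a family.

Let $e_j$ be the number of edges inside $U$ in direction $j$, and let $e=\sum_je_j$. The characters
with $j\in S$ take opposite values at the two ends of each of these $e_j$ disjoint edges, and those with
$j\notin S$ take equal values. So each of the two kinds lies in a space of dimension $\abs U-e_j$, and
the number of $S\in\cF$ containing $j$ is between $e_j$ and $\abs U-e_j$. Summing over $j$, we find that
all exponents in $D$ lie between $e$ and $n\abs U-e$. Hence $D$ is $\rho^e$ times a polynomial of
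degree at most $n\abs U-2e=b(U)$.

\smallskip
\emph{Step 2: $D$ vanishes at $-1$ to order at least $\sum_xr_x$.} Fix $x\in U$, and let
$[n]=A_x\sqcup B_x$ be the partition belonging to $r_x$. For $\rho\ne0$ we have
$T^{A_x}_{1/\rho}\,T_{-\rho}=T_{-1}\,T^{B_x}_\rho$, since both sides multiply $\chi_S$ by
$(-1)^{\abs S}\rho^{\abs{S\cap B_x}}$. For $z\in U$, the entry $(x,z)$ of this identity is
\[
   \sum_{w\in Q_n}T^{A_x}_{1/\rho}[x,w]\;T_{-\rho}[w,z]\;=\;T^{B_x}_\rho[\bar x,z].
\]
Let $\rho\to1$. The right side is zero unless $z=\bar x^S$ with $S\subseteq B_x$, and then
$\abs S\ge r_x$ because $z\in U$. So it is $O(\abs{1-\rho}^{r_x})$, by \eqref{eq:kernel}. In the same
way, a term on the left with $w\notin U$ is zero unless $w=x^S$ with $S\subseteq A_x$ and
$\abs S\ge r_x$, so it too is $O(\abs{1-\rho}^{r_x})$. Therefore the sum over $w\in U$ alone is
$O(\abs{1-\rho}^{r_x})$.

This sum is the entry $(x,z)$ of $PM_{-\rho}$, where $P[x,w]=T^{A_x}_{1/\rho}[x,w]$ for $x,w\in U$.
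Taking determinants gives
\[
   \det P\cdot D(-\rho)=O\bigl(\abs{1-\rho}^{\sum_xr_x}\bigr).
\]
Since $P$ tends to the identity, Step~2 follows. The two steps together prove the theorem.
\end{proof}

\begin{example}
For $U=\{x:x_1=1\}$ every antipodal pair has margin $1$, and $D(\rho)$ is a power of $\rho$ times
$((1+\rho)/2)^{\abs U}$. Here $b(U)=\abs U$, so both steps are sharp.
\end{example}

\begin{corollary}[All-pairs inequality]\label{cor:pairs}
Let $U\subseteq Q_n$, and for $x\in U$ and $y\in Q_n$ let $r_{xy}$ be a margin of $(x,y)$ for $U$. Then
$\sum_{x,y}r_{xy}\le2^{n-1}\,b(U)$.
\end{corollary}

\begin{proof}
A pair $(x,y)$ is antipodal in exactly one subcube $C$, and Definition~\ref{def:margin} refers only to
points of $C$. Apply Theorem~\ref{thm:det} to $U\cap C$ inside each subcube $C$ and add. Each edge lies
in $2^{n-1}$ subcubes.
\end{proof}

\section{The row bound}\label{sec:row}

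The two results of this section are known, and a reader who grants Theorem~\ref{thm:row} can go on to
Section~\ref{sec:level}. We use Bernstein's inequality \cite{BE}: a real trigonometric polynomial
$\Psi$ of degree at most $k$ satisfies $\max\abs{\Psi'}\le k\max\abs\Psi$.

The lemma is due to Filmus, Hatami, Keller and Lifshitz \cite[Theorem~3.3]{FHKL}. Its proof below is in
the spirit of Sarantopoulos's extension of Markov's inequality \cite{Sar}.

\begin{lemma}[Sensitivity]\label{lem:sens}
Let $G$ be a multilinear polynomial of degree at most $k$ with $\abs G\le1$ on $\{0,1\}^\ell$, and let
$u_1,\dots,u_\ell$ be the unit vectors. Then $\sum_i\abs{G(u_i)-G(0)}\le2k^2$.
\end{lemma}

\begin{proof}
The number $g_i=G(u_i)-G(0)$ is the coefficient of $w_i$ in $G(w)$. Choose $\sigma_i=\pm1$ with
$\sigma_ig_i=\abs{g_i}$, and substitute $w_i=(1-\cos(\varphi+\sigma_i\psi))/2\in[0,1]$ in $G$. The
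result $\Psi(\varphi,\psi)$ is a trigonometric polynomial of degree at most $k$ in each variable, and
$\abs\Psi\le1$. Up to terms of order four it equals
$G(0)+\frac14\sum_ig_i(\varphi+\sigma_i\psi)^2$. Bernstein's inequality, applied once in each variable,
gives $\frac12\sum_i\abs{g_i}=\partial_\varphi\partial_\psi\Psi(0,0)\le k^2$.
\end{proof}

The theorem and the method of its proof are those of Agarwal and Ben-David \cite[Theorem~3.3]{ABD},
with $\pi^2/2$ rounded up to $5$.

\begin{theorem}[Row bound]\label{thm:row}
If $f\colon Q_n\to[-1,1]$ has degree at most $d$, then at each point $x$ it has a row of cost at most
$5d^2$.
\end{theorem}

\begin{proof}
By linear programming duality, the least cost of a row at $x$ is the maximum of
$\sum_{S\ne\emptyset}\kappa_S\abs{f(x)-f(x^S)}$ over the polytope given by $\kappa\ge0$ and
$\sum_{S\ni j}\kappa_S\le1$ for $j\in[n]$. The maximum is attained at a vertex $\kappa$, whose entries
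are rational, say with common denominator $c$. Put $N=10c^2$, and form a list $S_1,\dots,S_\ell$ in
which each $S$ appears $N\kappa_S$ times. Each coordinate lies in at most $N$ sets of the list, and we
must show that $\sum_i\abs{f(x)-f(x^{S_i})}\le5d^2N$.

Let $m=5c$, let $C_m$ be the Chebyshev polynomial defined by $C_m(\cos\varphi)=\cos m\varphi$, and put
$q(v)=C_m\bigl(1-(1-\cos\frac\pi m)v\bigr)$. Then $q(0)=1$ and $q(1)=-1$. Also $\abs q\le1$ on $[0,N]$,
because $(1-\cos\frac\pi m)N\le\pi^2N/(2m^2)=\pi^2/5<2$. For $w\in\{0,1\}^\ell$ define
\[
   G(w)=f(z_1,\dots,z_n),\qquad\text{where}\quad z_j=x_j\;q\Bigl(\sum_{i:\,j\in S_i}w_i\Bigr)\in[-1,1].
\]
Then $\abs G\le1$, $G(0)=f(x)$ and $G(u_i)=f(x^{S_i})$. Replacing each power of $w_i$ by $w_i$ makes $G$
a multilinear polynomial of degree at most $dm$. Lemma~\ref{lem:sens} now bounds our sum by
$2d^2m^2=5d^2N$.
\end{proof}

\section{Real functions: integration over the level}\label{sec:level}

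Let $n\ge1$ and $f\colon Q_n\to\R$, and at each point $x$ fix a row $a^x$ of $f$ of cost at most $K$. Put
\[
   \gamma_{xy}=\sum_ja^x_ja^y_j,\qquad m_j=\E_x\,a^x_j,\qquad U_t=\{x:f(x)>t\}.
\]
We turn the rows into margins for the sets $U_t$, and then integrate Corollary~\ref{cor:pairs} over $t$.

\begin{lemma}[Rows give margins]\label{lem:point}
If $f(y)<t<f(x)$, then $\gamma_{xy}>0$, and the number $\min(f(x)-t,\,t-f(y))^2/\gamma_{xy}$ is a margin
of $(x,y)$ for $U_t$.
\end{lemma}

\begin{proof}
Let $A=\{j\in\Delta(x,y):a^x_j\le a^y_j\}$ and $B=\Delta(x,y)\setminus A$. For $S\subseteq A$, the
Cauchy--Schwarz inequality gives
\[
   \abs{f(x)-f(x^S)}^2\;\le\;\abs S\sum_{j\in S}(a^x_j)^2\;\le\;\abs S\,\gamma_{xy}.
\]
Symmetrically, $\abs{f(y)-f(y^S)}^2\le\abs S\,\gamma_{xy}$ for $S\subseteq B$. If $\gamma_{xy}$ were
zero, we would get $f(x)=f(x^A)=f(y^B)=f(y)$. Finally, if $\abs S$ is less than the stated number, the
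two bounds show that the value of $f$ stays on the same side of $t$.
\end{proof}

\begin{proposition}[Third-moment inequality]\label{prop:third}
We have
\[
   \Var(f)^{3/2}\;\le\;\E\abs{f-\E f}^3\;\le\;6K^2\max_jm_j .
\]
\end{proposition}

\begin{proof}
The first inequality is Jensen's. For the second, put $\Phi_{xy}=\abs{f(x)-f(y)}^3/\gamma_{xy}$ if
$f(x)\ne f(y)$, and $\Phi_{xy}=0$ otherwise.

\smallskip
\emph{Step 1: $\E_{x,y}\Phi_{xy}\le6K$.} Apply Corollary~\ref{cor:pairs} to $U_t$, with the margins of
Lemma~\ref{lem:point} and with the margin $0$ for the remaining pairs:
\[
   \sum_{x,y:\ f(y)<t<f(x)}\frac{\min(f(x)-t,\,t-f(y))^2}{\gamma_{xy}}\;\le\;2^{n-1}\,b(U_t).
\]
Integrate over $t\in\R$. On the left, a pair with $f(y)<f(x)$ contributes $\Phi_{xy}/12$, so the total
is $4^n\,\E\Phi/24$. On the right, an edge $\{x,x^j\}$ is counted in $b(U_t)$ for an interval of levels
of length $\abs{f(x)-f(x^j)}\le a^x_j$. There are two choices of $x$ for each edge, so
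$\int b(U_t)\,dt\le\frac12\sum_{x}\sum_ja^x_j\le2^{n-1}K$. Thus $4^n\,\E\Phi/24\le4^{n-1}K$.

\smallskip
\emph{Step 2: the mean over $y$.} Fix $x$. Since $\abs{f(x)-f(y)}^3=\gamma_{xy}\Phi_{xy}$, the
inequalities of Jensen and of Cauchy--Schwarz give
\[
   \abs{f(x)-\E f}^3\;\le\;\bigl(\E_y\abs{f(x)-f(y)}^{3/2}\bigr)^2\;\le\;
   \E_y\gamma_{xy}\cdot\E_y\Phi_{xy}.
\]
Here $\E_y\gamma_{xy}=\sum_ja^x_jm_j\le K\max_jm_j$. Take the mean over $x$ and use Step~1.
\end{proof}

\section{Averaging and the proof of the main theorem}\label{sec:avg}

It remains to pass from the means $m_j$ to the influences.

\begin{proof}[Proof of Theorem~\ref{thm:infl}]
Let $a^x$ and $m_j$ be as in Section~\ref{sec:level}. We may assume that $V=\Var(f)>0$. Put
\[
   \theta=\frac{V^{3/2}}{48K^2},\qquad R=\{j:m_j>\theta\}.
\]
Then $\abs R\le K/\theta$, because $\sum_jm_j\le K$. Let $J$ be a uniformly random subset of $R$, and let
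\[
   h(x)=\E_J\,f(x^J)=\sum_{S\cap R=\emptyset}\hat f(S)\chi_S(x).
\]
As $h$ does not depend on the coordinates in $R$, for every $S\subseteq[n]$ we have
\[
   \abs{h(x)-h(x^S)}\;\le\;\E_J\,\bigl|f(x^J)-f\bigl((x^J)^{S\setminus R}\bigr)\bigr|
   \;\le\;\sum_{j\in S\setminus R}\E_J\,a_j^{x^J}.
\]
So $h$ has a row at $x$ with the entries $\E_J\,a_j^{x^J}$ for $j\notin R$ and $0$ for $j\in R$. Its
cost is at most $K$. The mean over $x$ of its $j$th entry is $m_j$ or $0$ respectively, and hence is at
most $\theta$.

Proposition~\ref{prop:third}, applied to $h$, gives $\Var(h)^{3/2}\le6K^2\theta=V^{3/2}/8$, that is,
$\Var(h)\le V/4$. By \eqref{eq:fourier},
\[
   \frac34V\;\le\;V-\Var(h)\;=\sum_{S\cap R\ne\emptyset}\hat f(S)^2\;\le\;\sum_{j\in R}\Inf_j(f)
   \;\le\;\frac K\theta\,\max_j\Inf_j(f).
\]
Hence $\max_j\Inf_j(f)\ge3V\theta/(4K)=V^{5/2}/(64K^3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
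By Theorem~\ref{thm:row} we may take $K=5d^2$ in Theorem~\ref{thm:infl}, and then $(4K)^3=8000\,d^6$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:AA}]
The polynomial $p$ is not constant on $\{0,1\}^n$, so $n,d\ge1$. The function
$f(x)=2p(\frac{1-x_1}2,\dots,\frac{1-x_n}2)-1$ maps $Q_n$ into $[-1,1]$ and has degree at most $d$.
Moreover $\Var(f)\ge4\eps$ and $\Inf_i(f)=\Inf_i[p]$. Theorem~\ref{thm:main} gives the first
inequality, since $4^{5/2}/8000=1/250$. The second holds because $\eps\le\frac14$, whence
$\eps^{9/2}\le1/512$.
\end{proof}

\section{Remarks and open questions}\label{sec:remarks}

Nothing in this section is needed for the proof.

\subsection{Relation to Turturean's determinant}

With $s=(1+\rho)/(1-\rho)$, the entry $M_\rho[x,z]$ is $((1-\rho)/2)^n\,s^{\,n-\abs{\Delta(x,z)}}$. So
$M_\rho$ is a multiple of the agreement matrix of \cite[Section~3]{Tur} with all $n$ variables set equal
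to $s$. In the variable $\rho$, the wing identity of that paper becomes the rule that noise parameters
multiply.

Theorem~\ref{thm:det} contains the unweighted case of \cite[Corollary~3.2]{Tur}, in which the whole
subcube $\{x^S:S\subseteq A_x\}$ is required to lie in $U$. We do not recover the statements of
\cite{Tur} that treat the directions separately, such as the bijection theorem and the two-sided
inequality.

\subsection{The constants}

Let $L(f)=\sum_j\E_x\abs{f(x)-f(x^j)}$. Step~1 of Proposition~\ref{prop:third} in fact shows that
$\E\Phi\le6L(f)$, and $L(h)\le L(f)$ by the triangle inequality. For $V>0$, the choice
$\theta=(3V/5)^{3/2}/(6KL(f))$ in Section~\ref{sec:avg} then gives
\[
   \max_j\Inf_j(f)\;\ge\;\frac{\sqrt{15}}{125}\cdot\frac{\Var(f)^{5/2}}{L(f)\,K^2},
\]
which is the inequality of \cite[Theorem~1.4]{Tur}, with the same constant.

\subsection{Open questions}

\emph{The exponents.} We have not improved them. The function $(x_1+\dots+x_n)/n$ shows that the
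exponent of the variance is at least $2$, and Turturean asks whether $2$ can be attained
\cite[Section~9.5]{Tur}.

\medskip
\emph{Margins.} Theorem~\ref{thm:det} is a statement about distances and edges in the cube. Does it
have a proof without linear algebra?

\end{document}
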